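\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\ind}{\mathbf{1}}

\title{The time constant for last passage percolation on complete directed acyclic graphs with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the time constant $C(\nu)$ of last passage percolation on the complete directed acyclic graph, up to a universal factor, for every weight distribution $\nu$ on $\{-\infty\}\cup\R$. We prove that $c_*(\nu)\le C(\nu)\le\sqrt3\,c_*(\nu)$, where $c_*(\nu)$ is the value of a deterministic convex minimization problem, and that both constants are optimal. This is a non-asymptotic, distribution-free form of the Brunet--Derrida cutoff principle. We deduce bounds that are explicit in the tail of $\nu$ and asymptotically exact in several regimes. As an application, we find the critical exponents of $C(\nu)$ when positive weights become rare.
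\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\nu$ be a probability distribution on $\{-\infty\}\cup\R$ and let $X$ have distribution $\nu$. For each pair of integers $i<j$, we give the directed edge $(i,j)$ a weight $X_{i,j}$, and these weights are independent copies of $X$. The weight of a path $i_0<\dots<i_k$ is $X_{i_0,i_1}+\dots+X_{i_{k-1},i_k}$. We write $W_{m,n}$ for the largest weight of a path from $m$ to $n$, and $W_n=W_{0,n}$. We always assume that $\Proba(X>0)>0$. The \emph{time constant} is the almost sure limit
\[
C(\nu)=\lim_{n\to\infty}\frac{W_n}{n}\in(0,+\infty].
\]
This article answers the question of how large $C(\nu)$ is.

The distribution $(1-p)\delta_{-\infty}+p\delta_1$ corresponds to the longest path in the Barak--Erd\H{o}s graph. Foss and Konstantopoulos \cite{FK} bounded its time constant by means of the infinite-bin model. Mallein and Ramassamy \cite{MR} showed that
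\begin{equation}\label{eq:MR}
C((1-p)\delta_{-\infty}+p\delta_1)=ep\Big(1-\frac{\pi^2+o(1)}{2\log^2p}\Big)\qquad\text{as }p\to0 .
\end{equation}
Exact values are known for two non-negative atoms \cite{Dutta,Terlat}, and the dependence on the position of a second atom of either sign is studied in \cite{FKP}.

For general $\nu$, the known results are mostly qualitative. Foss, Martin and Schmidt \cite{FMS} proved, for weights in $\{-\infty\}\cup(0,\infty)$, that finiteness of $C(\nu)$ is governed by the second moment. For weights bounded above, Foss, Konstantopoulos, Mallein and Ramassamy \cite{FKMR} introduced the max growth system in order to estimate $C(\nu)$ by simulation. Terlat \cite{Terlat} used this system to prove continuity, strict monotonicity and analyticity properties of $C$. These last two works rest on renovation events. When positive weights have small probability $p$, such events have probability exponentially small in $1/p$, so they say little about the size of $C(\nu)$. We refer to \cite{survey} for a survey. The determination of last passage constants up to universal factors on the planar lattice is the subject of the recent work \cite{BSV}.

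We now state our results. A \emph{configuration} is a non-increasing sequence $\lambda=(\lambda_j)_{j\ge1}$ of real numbers. Let $\bX=(X_j)_{j\ge1}$ be a sequence of independent copies of $X$, and set
\begin{equation}\label{eq:cstar}
\fm(\lambda,\bX)=\sup_{j\ge1}(\lambda_j+X_j),\qquad
J(\lambda)=\sup_{n\ge1}\frac1n\,\E\big(\fm(\lambda,\bX)-\lambda_n\big)_+,\qquad
c_*(\nu)=\inf_\lambda J(\lambda).
\end{equation}
The infimum is over deterministic configurations, and $J$ is convex.

\begin{theorem}\label{thm:main}
For every $\nu$,
\[
c_*(\nu)\le C(\nu)\le\sqrt3\,c_*(\nu).
\]
Neither of the constants $1$ and $\sqrt3$ can be improved.
\end{theorem}

\begin{remark}
Brunet and Derrida \cite{BD} proposed to approximate the speed of a stochastic front by that of its mean-field equation, with growth switched off where less than one particle is expected. This has been justified asymptotically for fronts of Fisher--KPP type, see \cite{BG,MMQ}, and \eqref{eq:MR} is an instance of it. The number $c_*(\nu)$ is a cutoff speed of this kind. Indeed, a configuration with $J(\lambda)\le c$ yields a travelling supersolution of speed $c$ of the mean-field equation in which the leading unit of mass has no offspring (Lemma \ref{lem:profile}). Theorem \ref{thm:main} requires no small parameter and no assumption on the tails.
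\end{remark}

The next result is explicit in the tail $H(x)=\Proba(X>x)$. For $L\ge0$ and $k\ge1$, set
\begin{equation}\label{eq:ak}
a_k(L)=\int_{\{x_0<0,\ \ x_1,\dots,x_{k-1}\in(0,L),\ \ x_k>L\}}\ \prod_{i=1}^kH(x_i-x_{i-1})\,dx_0\cdots dx_k .
\end{equation}
For $c,s>0$, set
\[
S(c,L)=\sum_{k\ge1}\frac{a_k(L)}{c^{k+1}},\qquad
\gamma_s(\nu)=\inf\{c>0\mid S(c,L)\le s\text{ for some }L\ge0\}.
\]

\begin{theorem}\label{thm:explicit}
For every $\nu$,
\begin{equation}\label{eq:Gamma}
(1-e^{-1})\,\Gamma(\nu)\le C(\nu)\le3\,\Gamma(\nu),\qquad\text{where}\quad
\Gamma(\nu)=\inf_{L\ge0}\ \sup_{k\ge1}\ a_k(L)^{1/(k+1)} .
\end{equation}
More precisely, for every $s>0$,
\begin{equation}\label{eq:gammas}
s(1-e^{-1/s})\,\gamma_s(\nu)\le C(\nu)\le\sqrt{1+2s}\;\gamma_s(\nu).
\end{equation}
\end{theorem}

The constant on the left of \eqref{eq:gammas} tends to $1$ as $s\to\infty$, and the one on the right tends to $1$ as $s\to0$. So \eqref{eq:gammas} gives an equivalent of $C$ along any sequence of distributions for which $\gamma_s/\gamma_1\to1$ for all $s$.

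Without negative weights, the answer is simply an $L^2$ norm.

\begin{corollary}\label{cor:L2}
For every $\nu$, $C(\nu)\le\|X_+\|_2$. If $X\ge0$ almost surely, then $C(\nu)\ge\|X\|_2/\sqrt2$.
\end{corollary}

Terlat proved that $p\mapsto C((1-p)\mu+p\delta_1)$ is analytic on $(0,1]$ for every distribution $\mu$ on $[-\infty,1)$. At the remaining point $p=0$, we find infinitely many critical exponents. We write $\ell=\log(1/p)$, and $f\asymp g$ if $f/g$ stays between two positive constants.

\begin{theorem}\label{thm:atoms}
Let $\nu_{p,b}=(1-p)\delta_{-b}+p\delta_1$.
\begin{enumerate}
\item For all $p\in(0,1]$ and $b\ge0$, we have $\Theta/7\le C(\nu_{p,b})\le9\Theta$, where
\[
\Theta=\sup_{k\in\Z,\ k>b}\Big(1-\frac bk\Big)p^{k/(k+1)} .
\]
\item If $\mu$ has essential supremum $-b\in(-\infty,0]$ and $k=\lfloor b\rfloor+1$, then $C((1-p)\mu+p\delta_1)\asymp p^{k/(k+1)}$ as $p\to0$.
\item For $a\in(0,1)$, $C(\nu_{p,a\ell})\sim ae^{1/a}p$ as $p\to0$.
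\end{enumerate}
\end{theorem}

We also treat the weighted Barak--Erd\H{o}s graphs of \cite{FMS}. The second part of the next theorem extends \eqref{eq:MR}, and shows that \eqref{eq:gammas} can be accurate beyond the first order.

\begin{theorem}\label{thm:diluted}
Let $\mu$ be a distribution on $\R$ with tail $H_\mu$, where $H_\mu(0)>0$, and let $\nu_p=(1-p)\delta_{-\infty}+p\mu$. The following holds as $p\to0$.
\begin{enumerate}
\item If $H_\mu(x)\asymp(1+x)^{-\alpha}$ on $[0,\infty)$ for some $\alpha>2$, then $C(\nu_p)\asymp p^{1-1/\alpha}\,\ell^{\,2/\alpha-1}$.
\item Assume that $\theta\mapsto\theta^{-1}\int e^{\theta x}\mu(dx)$ attains its minimum $m$ over $(0,\infty)$ at a point $\theta$, and is finite in a neighbourhood of it. Let $\sigma^2$ be the variance of the probability density $e^{\theta x}H_\mu(x)/m$. Then
\[
C(\nu_p)=mp\Big(1-\frac{\pi^2\sigma^2\theta^2+o(1)}{2\ell^2}\Big).
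\]
\end{enumerate}
\end{theorem}

Finally, \eqref{eq:cstar} remains valid up to a constant without any independence between the $X_j$. Let $\bX$ be any random sequence with values in $[-\infty,M]$, where $M>0$, and let $\bX^{(1)},\bX^{(2)},\dots$ be independent copies of it. The associated \emph{max growth system} (MGS) starts from $\lambda^{(0)}=(0,0,\dots)$. At step $t+1$, a particle is inserted at $\fm(\lambda^{(t)},\bX^{(t+1)})$. That is, with $\lambda^{(t)}_0=+\infty$,
\begin{equation}\label{eq:MGS}
\lambda_n^{(t+1)}=\max\Big(\lambda_n^{(t)},\ \min\big(\lambda_{n-1}^{(t)},\,\fm(\lambda^{(t)},\bX^{(t+1)})\big)\Big).
\end{equation}
This map is monotone and commutes with translations. Hence $\E\lambda_1^{(t)}$ is subadditive, and the speed $v=\lim_t\E\lambda_1^{(t)}/t$ exists. Infinite-bin models are the case where one coordinate of $\bX$, chosen at random, equals $1$ and the others equal $-\infty$. A different deterministic counterpart of these models is studied in \cite{RT}.

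\begin{theorem}\label{thm:MGS}
For every max growth system, $c_*\le v\le9c_*$, where $c_*$ is defined from $\bX$ by \eqref{eq:cstar}.
\end{theorem}

Apart from those of Theorem \ref{thm:main}, we do not claim that our numerical constants are optimal.

\subsection*{Organization of the paper}

In Section \ref{sec:lower}, we prove Theorem \ref{thm:MGS} and the lower bound of Theorem \ref{thm:main}. The key observation is that the sum of the $n$ top positions has a drift which is convex in the configuration. In Section \ref{sec:upper}, we keep the particles behind a moving barrier, whose speed we control by a quadratic Lyapunov function. This gives the upper bound of Theorem \ref{thm:main}, Corollary \ref{cor:L2} and Theorem \ref{thm:explicit}. In Section \ref{sec:sparse}, we prove Theorems \ref{thm:atoms} and \ref{thm:diluted} and the optimality of the constants.

\section{The max growth system and a lower bound for $C(\nu)$}\label{sec:lower}

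Subsections \ref{subsec:average} and \ref{subsec:dependent} contain the two halves of Theorem \ref{thm:MGS}. In Subsection \ref{subsec:LPP}, we return to last passage percolation.

\subsection{Averaging the configurations}\label{subsec:average}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:MGS}]
By \eqref{eq:MGS}, for all $n\ge1$,
\[
\sum_{j=1}^n\big(\lambda_j^{(t+1)}-\lambda_j^{(t)}\big)=\big(\fm(\lambda^{(t)},\bX^{(t+1)})-\lambda_n^{(t)}\big)_+ .
\]
Fix $T\ge1$ and consider the deterministic configuration $\bar\lambda=\frac1T\sum_{t<T}\E\lambda^{(t)}$. For fixed $\bX$, the map $\lambda\mapsto(\fm(\lambda,\bX)-\lambda_n)_+$ is a supremum of linear functions. Since $\bX^{(t+1)}$ is independent of $\lambda^{(t)}$, Jensen's inequality gives
\[
\E\big(\fm(\bar\lambda,\bX)-\bar\lambda_n\big)_+\le\frac1T\sum_{j=1}^n\E\lambda_j^{(T)}\le\frac nT\,\E\lambda_1^{(T)} .
\]
Thus $c_*\le\E\lambda_1^{(T)}/T$ for all $T$.
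\end{proof}

\subsection{An upper bound for dependent weights}\label{subsec:dependent}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:MGS}]
Let $J(\lambda)<c$. We may assume that $\lambda$ is bounded. Indeed, replacing every $\lambda_j$ by $\max(\lambda_j,-R)$ increases $(\fm(\lambda,\bX)-\lambda_n)_+$ by at most $M\ind_{\{\lambda_n<M-R\}}$, and the first $n$ with $\lambda_n<M-R$ tends to infinity with $R$.

Set $r_0=-\inf_j\lambda_j$. Let $r_{t+1}$ be the smallest $r\ge r_t+5c$ such that $\lambda_n^{(t+1)}\le\lambda_n+r$ for all $n$. The variables $\zeta_t=\fm(\lambda,\bX^{(t+1)})$ are i.i.d., and the particle inserted at step $t+1$ has position at most $r_t+\zeta_t$. By \eqref{eq:MGS},
\[
r_{t+1}-r_t\le5c+\sum_{n\ge1}(\zeta_t-\lambda_n)_+\ind_{E_{t,n}},\qquad E_{t,n}=\{\lambda_{n-1}^{(t)}>\lambda_n+r_t\}.
\]
No initial particle lies above $\lambda_n+r_t$. So on $E_{t,n}$, at least $n-1$ of the independent events $\{\zeta_i-\lambda_n>5c(t-i)\}$, $i<t$, occur. Their probabilities sum to at most $\E(\zeta_0-\lambda_n)_+/(5c)\le n/5$. Hence $\Proba(E_{t,n})\le(n/5)^{n-1}/(n-1)!$. As $\zeta_t$ is independent of $E_{t,n}$,
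\[
\E(r_{t+1}-r_t)\le5c+c\sum_{n\ge1}\frac{n^n}{5^{n-1}(n-1)!}\le9c .
\]
For the last inequality, the first two terms of the series are $1$ and $0.8$, and the later ratios $(1+1/n)^{n+1}/5$ are at most $0.675$. Since $\lambda_1^{(t)}\le\lambda_1+r_t$, we obtain $v\le9c$.
\end{proof}

\subsection{Application to last passage percolation}\label{subsec:LPP}

From now on the weights are i.i.d. Let $W_n^*$ be the largest weight of a path contained in $\{0,\dots,n\}$. We first recall why $C(\nu)$ exists in our generality.

\begin{lemma}\label{lem:existence}
Almost surely, $W_n/n$ and $W_n^*/n$ converge to the same deterministic limit in $(0,\infty]$.
\end{lemma}

\begin{proof}
Call $i\in\Z$ a skeleton point if it is joined to every other vertex by a directed path of edges with positive weights. This has probability $\prod_{j\ge1}(1-(1-H(0))^j)^2>0$, see \cite[Section 2.1]{survey}. Let $\dots<i_0\le0<i_1<\dots$ be the skeleton points. Conditionally on $i_0=0$, the shift from a skeleton point to the next one is measure-preserving and ergodic, and $(W_{i_j,i_k})_{j<k}$ is positive and superadditive. By the theorems of Kingman and Birkhoff, for each $j$, $W_{i_j,i_k}/i_k$ converges almost surely to a constant that does not depend on $j$, and $i_{k+1}/i_k\to1$. It remains to note that $W_{i_1,i_k}\le W_n\le W_n^*\le W_{i_0,i_{k+1}}$ when $k\ge1$ and $i_k\le n<i_{k+1}$.
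\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Assume first that $X\le M$. We use the coupling of \cite{FKMR}. Put $Z_i=0$ for $i\le0$ and $Z_t=\sup_{i<t}(Z_i+X_{i,t})$ for $t\ge1$, so that $Z_t>0$ almost surely. The values $(Z_i)_{i\le t}$, ranked in non-increasing order, form an MGS, and $\lambda_1^{(t)}\le M+W_t^*$. By Lemma \ref{lem:existence} and bounded convergence, $v\le C(\nu)$. Therefore $c_*(\nu)\le C(\nu)$.

In general, let $c>C(\nu)$. For each integer $N\ge1$, the weights $\min(X,N)$ have time constant less than $c$. So there is a configuration $\lambda^N$, with $\lambda_1^N=0$, such that $J(\lambda^N)\le c$ for these weights. Restricting the expectation in \eqref{eq:cstar} to $\{X_1>0\}$ gives $H(0)|\lambda_n^N|\le cn$. A subsequence of $(\lambda^N)$ therefore converges coordinatewise to a configuration $\lambda$. By Fatou's lemma, $J(\lambda)\le c$ for the original weights.
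\end{proof}

\section{Upper bounds and an explicit formula for the time constant}\label{sec:upper}

In Subsection \ref{subsec:barrier}, we show that any supersolution of the mean-field equation bounds $C(\nu)$ from above. We construct supersolutions from configurations in Subsection \ref{subsec:config}, and from the integrals \eqref{eq:ak} in Subsection \ref{subsec:explicit}. Throughout, we set
\[
\varphi(x)=\E(X-x)_+=\int_x^\infty H(y)\,dy,\qquad h(x)=-\log(1-H(x))\in[0,\infty].
\]

\subsection{Supersolutions and a moving barrier}\label{subsec:barrier}

Let $c>0$. A non-increasing function $u:\R\to[0,1]$ with $u(-\infty)=1$ is a \emph{supersolution of speed $c$} if it satisfies one of the two conditions
\begin{align}
u(x)&\ge1-\exp\Big(-\frac1c\int_{-\infty}^0h(x-y)u(y)\,dy\Big)\quad\text{for all }x\in\R,\label{eq:superA}\\
u(x)&\ge\min\Big(1,\ \frac1c\int_{-\infty}^0H(x-y)u(y)\,dy\Big)\quad\text{for all }x\in\R.\label{eq:superB}
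\end{align}

\begin{proposition}\label{prop:barrier}
If $u$ is a supersolution of speed $c$, then
\[
C(\nu)^2\le c^2+2G(u),\qquad\text{where}\quad G(u)=\int_0^\infty\varphi(y)u(-y)\,dy .
\]
\end{proposition}

\begin{proof}
We may assume $G(u)<\infty$, which implies $\E X_+^2<\infty$. For $x\le0$, set $U(x)=\frac1c\int_x^0u$. Choose $R_0\ge c$ with $U(-R_0)\ge1$, and define the barrier by
\[
D_t=(W_{t+1}-R_t)_+,\qquad R_{t+1}=R_t+D_t+c .
\]
Then $W_i\le R_t-c$ for $0\le i\le t$. Let $\mathcal F_t$ be the $\sigma$-algebra generated by the weights between the vertices $0,\dots,t$. Recall that $W_{t+1}=\max_{0\le i\le t}(W_i+X_{i,t+1})$.

\emph{Step 1: the profile behind the barrier.} Let $N_t(x)=\#\{0\le i\le t\mid W_i-R_t>x\}$. We show by induction on $t$ that
\begin{equation}\label{eq:induction}
\E N_t(x)\le U(x)\quad(x\le0),\qquad\qquad\Proba(W_{t+1}-R_t>x)\le u(x)\quad(x\in\R).
\end{equation}
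The first inequality holds for $t=0$ by the choice of $R_0$. Assume that it holds at time $t$. Integrating over level sets, we get
\[
\E\sum_{i\le t}f(W_i-R_t)\le\frac1c\int_{-\infty}^0f(y)u(y)\,dy
\]
for every non-decreasing $f$ with values in $[0,\infty]$ and $f(-\infty)=0$. Moreover,
\[
\Proba(W_{t+1}-R_t>x\mid\mathcal F_t)=1-\exp\Big(-\sum_{i\le t}h(x+R_t-W_i)\Big)\le\min\Big(1,\sum_{i\le t}H(x+R_t-W_i)\Big).
\]
Jensen's inequality, together with \eqref{eq:superA} or \eqref{eq:superB}, gives the second inequality of \eqref{eq:induction} at time $t$. Next, $N_{t+1}(x)=0$ for $x\ge-c$. For $x<-c$, since $R_{t+1}\ge R_t+c$,
\[
\E N_{t+1}(x)\le\E N_t(x+c)+\Proba(W_{t+1}-R_t>x+c)\le U(x+c)+u(x+c)\le U(x),
\]
because $u$ is non-increasing. This completes the induction.

\emph{Step 2: the speed of the barrier.} Set $\Psi(y)=\int_y^\infty\varphi=\frac12\E(X-y)_+^2$ and
\[
Q_t=\sum_{i\le t}\Psi(R_t-c-W_i)\in[0,(t+1)\Psi(0)].
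\]
Since $R_{t+1}-c=R_t+D_t$,
\begin{equation}\label{eq:Q}
Q_{t+1}-Q_t=\Psi\big((R_t-W_{t+1})_+\big)-\int_{-c}^{D_t}\sum_{i\le t}\varphi(x+R_t-W_i)\,dx .
\end{equation}
By \eqref{eq:induction}, the first term has expectation $\int_0^\infty\varphi(y)\Proba(W_{t+1}-R_t>-y)\,dy\le G(u)$. The sum in the integral is at least
\[
V_t(x):=\E\big[(W_{t+1}-R_t-x)_+\mid\mathcal F_t\big].
\]
The function $V_t$ is non-increasing, and $\Proba(D_t>x\mid\mathcal F_t)=-V_t'(x)$ for almost every $x>0$. Hence the conditional expectation of the integral in \eqref{eq:Q} is at least
\[
cV_t(0)-\int_0^\infty V_t'(x)V_t(x)\,dx=cV_t(0)+\tfrac12V_t(0)^2 .
\]
We obtain $\E(c+V_t(0))^2\le c^2+2G(u)+2\E(Q_t-Q_{t+1})$. Since $\E(R_{t+1}-R_t)=\E(c+V_t(0))$, summing over $t<n$ and using the Cauchy--Schwarz inequality yields
\[
\Big(\frac{\E R_n-R_0}{n}\Big)^2\le c^2+2G(u)+\frac{2Q_0}n .
\]
As $R_n\ge\max(W_n,0)$, Fatou's lemma concludes the proof.
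\end{proof}

\begin{remark}
Step 2 was suggested by Wiener--Hopf factorization, which expresses the square of the mean ladder height of a symmetric random walk through the variance of its steps.
\end{remark}

\subsection{From configurations to supersolutions}\label{subsec:config}

In this subsection, we fix $\lambda$ and $c$ with $J(\lambda)\le c<\infty$, and we set $u(x)=\Proba(\fm(\lambda,\bX)>x)$. Since $H(0)>0$, we have $u(-\infty)=1$. The condition $J(\lambda)\le c$ reads $\int_{\lambda_n}^\infty u\le cn$ for all $n$. Define $\xi_n$ by
\[
\int_{\xi_n}^\infty u(x)\,dx=cn .
\]
Then $\xi_n\le\lambda_n$ and $\xi_n-\xi_{n+1}\ge c$. Translating $\lambda$, we assume that $\xi_1=0$.

\begin{lemma}\label{lem:profile}
The function $u$ is a supersolution of speed $c$ with $\frac1c\int_0^\infty u=1$.
\end{lemma}

\begin{proof}
The measure $u(y)\,dy/c$ gives mass $1$ to each interval $[\xi_{j+1},\xi_j]$. Since $h$ is non-increasing,
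\[
\frac1c\int_{-\infty}^0h(x-y)u(y)\,dy\le\sum_{j\ge1}h(x-\xi_j)\le\sum_{j\ge1}h(x-\lambda_j)=-\log(1-u(x)),
\]
which is \eqref{eq:superA}.
\end{proof}

\begin{lemma}\label{lem:G}
We have $G(u)\le c^2$.
\end{lemma}

\begin{proof}
Dividing weights and positions by $c$, we assume that $c=1$. For $x\ge0$, set
\[
Y(x)=\sum_{j\ge1}H(x-\xi_j),\qquad\psi(x)=1-\prod_{j\ge1}\big(1-H(x-\xi_j)\big),\qquad I=\int_0^\infty\min(x,1)Y(x)\,dx .
\]
We have $\psi\le u$, so $\int_0^\infty\psi\le1$. Since $u\le1$ has integral $1$ on $[\xi_{j+1},\xi_j]$ and $\varphi$ is non-increasing,
\[
G(u)\le\sum_{j\ge1}\int_0^1\varphi(y-\xi_j)\,dy=I .
\]
It remains to prove that $I\le1$. The spacing of the $\xi_j$ gives
\begin{equation}\label{eq:spacing}
0\le Y(x)-Y(x+1)\le H(x).
\end{equation}
Together with $Y\le-\log(1-\psi)$, the bound $Y(x)\le1+Y(x+1)$ shows that $Y$ is bounded and integrable. We claim that, for any non-increasing $H$ with values in $[0,1]$,
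\begin{equation}\label{eq:claim}
I\le1\quad\Longrightarrow\quad\int_0^\infty\psi\ge I .
\end{equation}
This suffices. Indeed, if $I>1$, replacing $H$ by $H/I$ strictly decreases $\int\psi$, and the new value is at least $1$ by \eqref{eq:claim}. This contradicts $\int\psi\le1$.

To prove \eqref{eq:claim}, assume $I\le1$ and set $A=\int_0^1Y$, $B=\int_1^\infty Y$ and $a=Y(1)\le A$. We must show that
\[
\Delta:=\int_0^\infty(Y-\psi)\le A+B-I=\int_0^1(1-x)Y(x)\,dx .
\]
Since $\psi\ge H$, \eqref{eq:spacing} gives $\Delta\le B$, which settles the case $A\ge1$. Assume now that $A<1$. By Bonferroni's inequality and \eqref{eq:spacing},
\[
Y(x)-\psi(x)\le\tfrac12\big(Y(x)^2-H(x)^2\big)\le\tfrac12Y(x+1)\big(2Y(x)-Y(x+1)\big).
\]
Let $P(y)=(y-a/2)_+^2$. For $0\le z\le y\le a$, we have
\[
z(2y-z)\le az+P(y)-P(z).
\]
For $z\le a/2$ this is the inequality $z(2y-a-z)\le P(y)$. For $z>a/2$, the right side minus the left side equals $(a-y)(2z-y)\ge0$. We apply this with $y=\min(Y(x),a)$ and $z=Y(x+1)$, and integrate over $x\ge0$. The terms in $P$ telescope to $a^2/4$. The excess of $Y$ over $a$, which is supported in $[0,1]$, contributes at most $a(A-a)$ to $\Delta$. Using $B\le I-a/2\le1-a/2$, we get
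\[
\Delta\le\frac{aB}2+\frac{a^2}8+a(A-a)\le\frac A2+\Big(a-\frac12\Big)(A-a)-\frac{a^2}8\le\frac A2 .
\]
The last step is clear for $a\le\frac12$. For $a>\frac12$ it follows from $(a-\frac12)(1-a)-\frac{a^2}8=-\frac{(3a-2)^2}8$. Finally, $A/2\le\int_0^1(1-x)Y(x)\,dx$ because $Y$ is non-increasing.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For every $c>c_*(\nu)$, Lemmas \ref{lem:profile} and \ref{lem:G} and Proposition \ref{prop:barrier} give $C(\nu)^2\le3c^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
The constant function $1$ is a supersolution of every speed $c>0$, and $G(1)=\frac12\E X_+^2$. This gives the upper bound. If $X\ge0$, the function $u$ of this subsection equals $1$ on $(-\infty,0)$, because $\lambda_1\ge\xi_1=0$. Lemma \ref{lem:G} then gives $\frac12\E X^2\le c_*(\nu)^2\le C(\nu)^2$.
\end{proof}

\subsection{The explicit formula}\label{subsec:explicit}

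The series $S(c,L)$ is a first moment for paths that cross a strip of width $L$. Such counts are classical for branching processes with absorption, see \cite{Kesten}. We set $q_s=1-e^{-1/s}$ and $\kappa_s=sq_s\le1$.

\begin{proposition}\label{prop:strip}
Let $s>0$ and $c'>C(\nu)/\kappa_s$. There is $L\ge0$ with $S(c',L)\le s$ and such that $L=0$ or $H(-L)\le q_s$.
\end{proposition}

\begin{proof}
Put $c=\kappa_sc'>c_*(\nu)$ and take $\lambda$ and $u$ as in Subsection \ref{subsec:config}. By concavity, $1-e^{-y}\ge\min(q_s,\kappa_sy)$ for $y\ge0$. Since $h\ge H$, \eqref{eq:superA} yields
\begin{equation}\label{eq:linear}
u(x)\ge\min\Big(q_s,\ \frac1{c'}\int_{-\infty}^0H(x-y)u(y)\,dy\Big).
\end{equation}
Let $L\ge0$ be the smallest number such that $u\ge q_s$ on $(-\infty,-L)$. We claim that
\begin{equation}\label{eq:iterate}
u(x)\ge\frac1{c'}\Big(q_s\varphi(x+L)+\int_{-L}^0H(x-y)u(y)\,dy\Big)\qquad\text{for all }x>-L .
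\end{equation}
If $L>0$, then $u<q_s$ on $(-L,\infty)$, and the claim follows from \eqref{eq:linear}. If $L=0$, it also follows from \eqref{eq:linear}, because $\varphi(0)\le\E(\fm(\lambda,\bX)-\lambda_1)_+\le c'$ makes the right side at most $q_s$.

Iterating \eqref{eq:iterate} and integrating over $x>0$, we get
\[
c=\int_0^\infty u\ge q_s\sum_{k\ge1}\frac{a_k(L)}{(c')^k}=q_sc'S(c',L),
\]
that is, $S(c',L)\le s$. If $L>0$, then $H(x)\le H(x-\lambda_1)\le u(x)<q_s$ for $x>-L$. So $H(-L)\le q_s$ by right-continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The lower bound in \eqref{eq:gammas} follows from Proposition \ref{prop:strip}. For the upper bound, fix $c$ and $L$. Let $g:(0,\infty)\to[0,\infty]$ be the smallest solution of
\begin{equation}\label{eq:g}
g(x)=\frac1c\Big(\varphi(x)+\int_0^LH(x-y)g(y)\,dy\Big),
\end{equation}
obtained by iteration from $0$. It is non-increasing, and $\int_L^\infty g=cS(c,L)$. Set $u(x)=1$ for $x\le-L$ and $u(x)=\min(1,g(x+L))$ for $x>-L$. Then
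\[
\frac1c\int_{-\infty}^0H(x-y)u(y)\,dy\le g(x+L)\qquad\text{for }x>-L .
\]
Hence $u$ satisfies \eqref{eq:superB}. Integrating the same inequality over $x>0$ gives $G(u)\le c^2S(c,L)$. By Proposition \ref{prop:barrier},
\begin{equation}\label{eq:upperS}
C(\nu)\le c\sqrt{1+2S(c,L)}\qquad\text{for all }c>0,\ L\ge0,
\end{equation}
which completes the proof of \eqref{eq:gammas}.

If $S(c,L)\le1$, then $a_k(L)\le c^{k+1}$ for all $k$. Conversely, if $a_k(L)\le c^{k+1}$ for all $k$, then $S(1.62c,L)\le1$. Thus $\Gamma\le\gamma_1\le1.62\,\Gamma$, and \eqref{eq:Gamma} follows from \eqref{eq:gammas} with $s=1$.
\end{proof}

\section{The case of distributions with rare positive weights}\label{sec:sparse}

The three subsections contain the proofs of Theorem \ref{thm:atoms}, of Theorem \ref{thm:diluted} and of the last assertion of Theorem \ref{thm:main}.

We shall use the following representation twice. Let $\rho$ be a probability density, let $(B_k)$ be a random walk with step density $\rho$, started at $x$ under $\Proba_x$, and let $\tau=\tau_L=\min\{k\ge1\mid B_k\notin(0,L)\}$. If $H(y)\ge cw\,e^{-\theta y}\rho(y)$ for all $y$, where $w,\theta>0$, then \eqref{eq:ak} gives
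\begin{equation}\label{eq:walk}
cS(c,L)\ge\int_{-\infty}^0\E_x\big[w^\tau e^{-\theta(B_\tau-x)};\,B_\tau>L\big]\,dx .
\end{equation}
Equality in the hypothesis gives equality in \eqref{eq:walk}.

\subsection{Distributions supported by two real numbers}

For $\nu_{p,b}$, the tail $H$ equals $1$ on $(-\infty,-b)$, $p$ on $[-b,1)$ and $0$ on $[1,\infty)$. In particular, the width given by Proposition \ref{prop:strip} satisfies $L\le b$.

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
\emph{Part 1.} For $L=b$, all the steps $x_i-x_{i-1}$ in \eqref{eq:ak} exceed $-b$. Where the integrand is not zero, the $k+1$ numbers $-x_0$ and $1-(x_i-x_{i-1})$ are positive, with sum less than $k-b$. Therefore
\[
a_k(b)\le p^k\,\frac{(k-b)_+^{k+1}}{(k+1)!} .
\]
Hence $\Gamma\le e\Theta$, and $C\le9\Theta$ by \eqref{eq:Gamma}.

For the lower bound, fix an integer $k>b$ and $L\in[0,b]$, and put $\eta=\frac12(1-b/k)$. Let $j\le k$ be the smallest positive integer with $j(1-\eta)\ge L$. Take $x_0\in(-\eta/2,0)$ and $x_i\in(iL/j,\ iL/j+\eta/2)$ for $1\le i\le j$. All the steps are less than $1$. If $j\ge2$, then $L/j>\frac14\ge\eta/2$, so $x_1,\dots,x_{j-1}$ lie in $(0,L)$. Thus $a_j(L)\ge p^j(\eta/2)^{j+1}$. By Proposition \ref{prop:strip}, for $s\ge1$,
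\begin{equation}\label{eq:atomslower}
C\ge\frac{\kappa_s}{4\sqrt s}\Big(1-\frac bk\Big)p^{k/(k+1)} .
\end{equation}
With $s=1$, this gives $C\ge\Theta/7$.

\emph{Part 2.} The upper bound follows from Part 1 by stochastic domination. For the lower bound, choose $b'\in(b,k)$ and then $s\ge1$ with $q_s<\mu((-b',\infty))$. Proposition \ref{prop:strip} gives a width $L\le b'$. The proof of \eqref{eq:atomslower} used only this bound on the width and the fact that $H\ge p$ on $(-\infty,1)$. So \eqref{eq:atomslower} holds with $b'$ in place of $b$.

\emph{Part 3.} Let $b=a\ell$ and $c=pe^\theta/\theta$. First take $\theta>1/a$ and $u(x)=\min(1,e^{-\theta(x+b)})$. For $x\ge-b$,
\[
\frac1c\int_{-\infty}^0H(x-y)u(y)\,dy\le\frac pc\int_{x-1}^\infty e^{-\theta(y+b)}\,dy=e^{-\theta(x+b)} .
\]
So $u$ satisfies \eqref{eq:superB}. Moreover $G(u)\le pu(-1)=O(p^{1+a\theta})=o(p^2)$. By Proposition \ref{prop:barrier}, $\limsup C/p\le e^\theta/\theta$.

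Now take $\theta\in(1,1/a)$. We apply \eqref{eq:walk} with $w=1$ and $\rho(y)=\theta e^{\theta(y-1)}\ind_{\{y<1\}}$. This walk has positive drift and steps less than $1$. Started from $x\in(-\frac12,0)$, it is positive at all times $k\ge1$ with probability bounded away from $0$. Hence, uniformly in $L\le b$, $S(c,L)$ is at least a constant times $p^{a\theta-1}$, which tends to infinity. By Proposition \ref{prop:strip}, $\liminf C/p\ge\kappa_se^\theta/\theta$ for every $s$. We conclude by letting $s\to\infty$ and $\theta\to1/a$.
\end{proof}

\subsection{Weighted Barak--Erd\H{o}s graphs}

Here $H=pH_\mu$. For polynomial tails, the dominant paths make one large jump every $\ell$ steps or so. The same mechanism drives the branching random walk with selection studied in \cite{BM}.

\begin{proof}[Proof of Theorem \ref{thm:diluted}]
\emph{Part 1.} Set $L_p=(\ell^2/p)^{1/\alpha}$ and $c_p=pL_p/\ell$. We must show that $C(\nu_p)\asymp c_p$.

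If $L\le L_p$, then $a_1(L)\ge a_1(L_p)\asymp pL_p^{2-\alpha}=c_p^2$. If $L>L_p$, let $k=\lceil\ell\rceil$. In $a_{jk+1}(L)$, we keep only the sequences $(x_1,\dots,x_{jk})$ made of $j$ blocks, each consisting of $k$ decreasing points of $(0,L_p)$. This gives, with $A>0$ independent of $j$,
\[
a_{jk+1}(L)\ge A\Big(H_\mu(L_p)\,\frac{(pH_\mu(0)L_p)^k}{k!}\Big)^j .
\]
Letting $j\to\infty$, we find $\sup_na_n(L)^{1/(n+1)}\ge H_\mu(L_p)^{1/k}\,pH_\mu(0)L_p/k\asymp c_p$. The lower bound follows from \eqref{eq:Gamma}.

For the upper bound, take $L=L_p$, $c=4\alpha c_p$ and $z=p/c$. Then $e^{2zL}=p^{-1/(2\alpha)}$, so $ze^{2zL}\to0$. We substitute for $g$, in the right side of \eqref{eq:g}, the function
\[
f(x)=A'z(1+x)^{1-\alpha}e^{2z(L-x)_+} .
\]
The term $\varphi(x)/c$ is at most $f(x)/4$ if the constant $A'$ is large enough. The integral over $y\in(x,L)$ contributes at most $f(x)/2$. Since $\int_0^x(1+x-y)^{-\alpha}(1+y)^{1-\alpha}dy=O((1+x)^{1-\alpha})$, the integral over $y<x$ contributes $O(ze^{2zL})f(x)$. Hence $g\le f$ for small $p$, and
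\[
S(c,L)\le\frac1c\int_L^\infty f=O\big(pL^{2-\alpha}/c^2\big)=O(1).
\]
We conclude by \eqref{eq:upperS}.

\emph{Part 2.} Let $\rho(y)=e^{\theta y}H_\mu(y)/m$. Since $\int e^{\beta y}H_\mu(y)\,dy=\beta^{-1}\int e^{\beta x}\mu(dx)$ for $\beta>0$, this is a centered probability density with exponential tails. It is bounded away from $0$ on some interval $[0,2\eta]$. Equality holds in \eqref{eq:walk} with $w=mp/c$.

Let $\chi=\pi^2\sigma^2/2$ and $\varepsilon\in(0,\frac12)$. We use two standard estimates for centered walks with finite variance. The first is the small deviation estimate, which follows from Donsker's theorem and the Markov property (see \cite{Mog}). There is $A$ such that, for all large $L$ and all $n$,
\begin{align*}
\Proba_x(\tau_L>n)&\le Ae^{-(1-\varepsilon)\chi n/L^2}&&\text{for all }x,\\
\Proba_x(\tau_L>n)&\ge A^{-1}e^{-(1+\varepsilon)\chi n/L^2}&&\text{for }x\in[L/3,2L/3].
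\end{align*}
The second is the gambler's ruin estimate $\Proba_x(B_\tau>L)\ge1/(AL)$, for $x\in(-\eta,0)$ and $L$ large.

For the upper bound, take $L=(1+\varepsilon)\ell/\theta$ and $w=\exp((1-2\varepsilon)\chi/L^2)$. Then $\E_xw^\tau=O(1)$ uniformly in $x$, so $S(c,L)=O(e^{-\theta L}/p)=O(p^\varepsilon)$. By \eqref{eq:upperS}, $C(\nu_p)\le(1+O(p^\varepsilon))\,mp/w$.

For the lower bound, take $L_0=(1-\varepsilon)\ell/\theta$ and $w=\exp((1+2\varepsilon)\chi/L_0^2)$. We claim that $S(c,L)>\ell^3$ for all $L\ge0$ when $p$ is small.

Suppose that $L\ge L_0$. From $x\in(-\eta,0)$, the walk reaches $[L_0/3,2L_0/3]$ before time $\tau_L$ with positive probability. It then stays in $(0,L_0)$ for $n$ steps with the probability bounded above. From any point of $(0,L)$, it can finally exit into $(L,L+2\eta]$, with probability bounded below for fixed $L$. Letting $n\to\infty$ in \eqref{eq:walk} gives $S(c,L)=\infty$.

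Suppose that $L<L_0$. Since $\E_x\tau_{L_0}=O(\ell^2)$, the probability that a step exceeds $\varepsilon\ell/(2\theta)$ by time $\tau_{L_0}$ is at most a positive power of $p$. So from $x\in(-\eta,0)$, we have $L<B_{\tau_L}\le(1-\varepsilon/2)\ell/\theta$ with probability at least $1/(2AL_0)$. By \eqref{eq:walk}, $S(c,L)$ is at least a constant times $p^{-\varepsilon/2}/\ell$. This proves the claim.

Now \eqref{eq:gammas} with $s=\ell^3$ gives $C(\nu_p)\ge(1-O(\ell^{-3}))\,mp/w$. We conclude by letting $\varepsilon\to0$.
\end{proof}

\subsection{Optimality of the constants}

We always have $c_*(\nu)\ge\E X_+$, by the term $n=1$ in \eqref{eq:cstar}. Hence $c_*(\delta_1)=C(\delta_1)=1$, and the lower bound of Theorem \ref{thm:main} is attained. To approach $\sqrt3$, we add rare large weights at many well-separated scales.

\begin{lemma}\label{lem:add}
Let $X'$ be a bounded weight with time constant $C'>0$, and let $\eta>0$. Let $Z$ be independent of $X'$, equal to $K$ with probability $\eta/K^2$ and to $-\infty$ otherwise. The time constant $C_K$ of $\max(X',Z)$ satisfies
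\[
\liminf_{K\to\infty}C_K^2\ge C'^2+\eta-\frac{\eta^2}{2C'^2}.
\]
\end{lemma}

\begin{proof}
Call an edge $(i,j)$ special if $Z_{i,j}=K$ and $j-i\le K/C'$. From the current vertex, follow a heaviest $X'$-path to the first vertex at which a special edge starts, take the shortest such edge, and repeat. These cycles are i.i.d. As $K\to\infty$, the first part of a cycle has mean length equivalent to $KC'/\eta$. Since $\E W_n/n\to C'$ for the bounded weights $X'$, its mean weight is equivalent to $KC'^2/\eta$. The special edge has weight at least $K$ and mean length equivalent to $K/(2C')$. By the law of large numbers,
\[
\liminf_{K\to\infty}C_K\ge C'\,\frac{C'^2+\eta}{C'^2+\eta/2},
\]
and the claim follows by squaring.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Fix $\varepsilon\in(0,\frac12)$, and then $\theta>1$ with $\theta e^{-\theta}\le\varepsilon^2$. Set $b=\ell/\theta$ and $c=(1+\varepsilon)pe^\theta/\theta$. By Part 3 of Theorem \ref{thm:atoms}, we can fix $p$ such that $C(\nu_{p,b})\ge(1-\varepsilon)c$. Let $X'$ have distribution $\nu_{p,b}$.

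Let $A=(1+\varepsilon)/\varepsilon$ and $u(x)=\min(1,Ape^{-\theta x})$. Define a configuration $\lambda$ by $\int_{\lambda_n}^0u=c(n-1)$, so that $\lambda_1=0$ and $\lambda_n\le-c(n-1)$. Write $\fm'=\fm(\lambda,\bX')\in[-b,1]$. For $x\in[-b,0]$, a union bound gives
\[
\Proba(\fm'>x)\le p+\frac pc\int_{x-1}^0u\le p+\frac{Ape^{-\theta x}}{1+\varepsilon}\le Ape^{-\theta x}.
\]
As $u=1$ on $(-\infty,-b)$, we have $\Proba(\fm'>x)\le u(x)$ for all $x\le0$. Consequently,
\begin{equation}\label{eq:slack}
\E(\fm'-\lambda_n)_+\le c(n-1)+Ap\le c(n-1)+\varepsilon c\qquad\text{for all }n\ge1 .
\end{equation}

We now apply Lemma \ref{lem:add} $N$ times in succession, with $\eta=2c^2/N$. We choose $N$ large, and then each value of $K$ large enough. Let $Z$ be the maximum of the $N$ added variables, and let $\nu$ be the distribution of $\max(X',Z)$. We obtain
\[
C(\nu)^2\ge(1-\varepsilon)^2c^2+2(1-\varepsilon)c^2,\qquad\E(Z+b+c)_+^2\le2(1+\varepsilon)c^2 .
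\]
For the weights $X=\max(X',Z)$, the bounds $\fm'\ge-b$ and $\lambda_j\le-c(j-1)$ give
\[
\E\big(\fm(\lambda,\bX)-\fm'\big)\le\sum_{j\ge1}\E\big(Z+b-c(j-1)\big)_+\le\frac{\E(Z+b+c)_+^2}{2c}\le(1+\varepsilon)c .
\]
Adding this to \eqref{eq:slack} yields $c_*(\nu)\le(1+2\varepsilon)c$. Hence $C(\nu)/c_*(\nu)\ge\sqrt3\,(1-\varepsilon)/(1+2\varepsilon)$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag. The shape function of last passage percolation up to constants. arXiv:2611.24319, 2026.

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.} 298, 2010.

\bibitem{BM} J. B\'erard and P. Maillard. The limiting process of $N$-particle branching random walk with polynomial tails. \emph{Electron. J. Probab.} 19, 2014.

\bibitem{BD} \'E. Brunet and B. Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E} 56, 1997.

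\bibitem{Dutta} K. Dutta. On limit constants in last passage percolation in transitive tournaments. arXiv:2005.09922, 2020.

\bibitem{FK} S. Foss and T. Konstantopoulos. Extended renovation theory and limit theorems for stochastic ordered graphs. \emph{Markov Process. Related Fields} 9, 2003.

\bibitem{FKMR} S. Foss, T. Konstantopoulos, B. Mallein and S. Ramassamy. Estimation of the last passage percolation constant in a charged complete directed acyclic graph via perfect simulation. arXiv:2110.01559, 2021.

\bibitem{survey} S. Foss, T. Konstantopoulos, B. Mallein and S. Ramassamy. Last passage percolation and limit theorems in Barak--Erd\H{o}s directed random graphs and related models. arXiv:2312.02884, 2023.

\bibitem{FKP} S. Foss, T. Konstantopoulos and A. Pyatkin. Probabilistic and analytical properties of the last passage percolation constant in a weighted random directed graph. \emph{Ann. Appl. Probab.} 33, 2023.

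\bibitem{FMS} S. Foss, J. B. Martin and P. Schmidt. Long-range last-passage percolation on the line. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{Kesten} H. Kesten. Branching Brownian motion with absorption. \emph{Stochastic Process. Appl.} 7, 1978.

\bibitem{MR} B. Mallein and S. Ramassamy. Barak--Erd\H{o}s graphs and the infinite-bin model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.

\bibitem{Mog} A. A. Mogul'skii. Small deviations in a space of trajectories. \emph{Theory Probab. Appl.} 19, 1974.

\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel. Effect of noise on front propagation in reaction-diffusion equations of KPP type. \emph{Invent. Math.} 184, 2011.

\bibitem{RT} S. Ramassamy and B. Terlat. Wall-crossing phenomenon for the liquid bin model. arXiv:2504.00301, 2025.

\bibitem{Terlat} B. Terlat. Regularity of the time constant for last passage percolation on complete directed acyclic graphs. arXiv:2303.11927, 2023.

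\end{thebibliography}
\end{document}
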